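\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bl}[1]{\boldsymbol{#1}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\sm}{\mathrm{SM}}
\newcommand{\rand}{\mathrm{RAND}}
\newcommand{\fair}{\textbf{F}}
\newcommand{\stab}{\textbf{S}}
\newcommand{\eff}{\textbf{EF}}

\title{A Two-User Proof of the Uniqueness of the Shapley Mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Porat and Tennenholtz proved that exactly one recommendation mechanism,
the Shapley mediator, is fair, stable and economically efficient. We give a
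short, self-contained proof of their theorem: a smallest disagreement with the
Shapley mediator yields a game of matching pennies over two users. It follows
that stability is needed only in two-user games.
\end{abstract}

\section{Introduction}

A recommendation system divides the attention of its users among content
providers, and the providers choose their content with this division in mind.
Even a very small market may then fail to settle. Suppose that two publishers
write for two readers, Carol and Dan, and that each publisher must decide which
reader to favor. There are two possibilities:

$\bullet$ The publishers favor the same reader, and compete head-on for that
reader's attention.

$\bullet$ One publisher favors Carol, and the other favors Dan.

If the system gives one publisher more exposure in the first case, and gives
the other more exposure in the second, then one of them always wants to switch.
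This is the game of matching pennies, which has no pure equilibrium.

Ben-Porat and Tennenholtz \cite{BT18} showed that such instability is avoided
by the \emph{Shapley mediator}, whose display probabilities are Shapley values.
Their main result \cite[Theorem~4]{BT18} is that fairness, stability and
economic efficiency characterize this mediator. Their proof of uniqueness has
three stages: the two-player case, an induction for the lowest-ranked player,
and a double induction on a player's rank and the number of players. Each stage
splits according to the sign of a hypothetical error. Altogether it constructs
six games, with three or four users each, whose satisfaction levels are tuned
to the size of the error.

We prove the same theorem with a single game, the one between the two
publishers above. Take a smallest vector of satisfaction levels at which a
mediator departs from the Shapley mediator. By efficiency, it overpays one
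provider and underpays another. We arrange two users so that this vector occurs
exactly when these two providers favor the same user, and so that the Shapley
mediator would leave both providers indifferent. The overpaid provider then
chases the underpaid one. The argument needs no base case, no distinction
between signs and no tuned constants.

The proof also gives somewhat more. It uses stability only for two users, which
is the least possible number, and it works on any rating scale that contains
zero. The same game proves the impossibility theorem of \cite{BT18} as well.

\subsection{Related work}

Three lines of work are relevant: strategic content provision, equilibrium
existence in sharing games, and the airport problem.

The model, the axioms and the theorem are due to Ben-Porat and Tennenholtz
\cite{BT18}, whose proof is the only earlier one we know of. We keep their plan
of contradicting stability with a $2\times2$ game in which all other players
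have no choice. Yao et al.\ \cite{Yao23} place the Shapley mediator in a larger
family of reward mechanisms, which they view as congestion games with one
resource for each user and satisfaction level. Our verification of stability is
the argument of \cite{BT18} in this integral form, with Rosenthal's potential
\cite{Ros73,MS96}.

The principle that guaranteed pure equilibria force a Shapley-type rule goes
back to Chen, Roughgarden and Valiant \cite{CRV10}, for network cost sharing.
Gopalakrishnan, Marden and Wierman \cite{GMW14} extend it to arbitrary welfare
functions, using a sequence of counterexamples and an inclusion--exclusion
framework. These results cover asymmetric rules and have much longer proofs. We
do not use them.

Finally, the cooperative game behind the Shapley mediator is the airport game,
whose Shapley value was computed by Littlechild and Owen \cite{LO73}; see
\cite{Tho14} for a survey. Lowering a larger demand until it ties with a
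smaller one is a standard step in the study of that rule and of serial cost
sharing \cite{MS92}. Comparing two efficient rules at a minimal instance where
they differ is also classical; see, e.g., \cite{Mye77}. Our contribution is the
two-user game of Section~\ref{sec:unique}, which turns these ideas into a
direct violation of stability.

\section{Problem formulation}
\label{sec:model}

We work in the model of \cite{BT18}. A recommendation game has the following
components.
\begin{itemize}
\item There are users $u_1,\dots,u_n$ and players $[N]=\{1,\dots,N\}$. Player
$j$ picks an item $X_j$ from a finite nonempty set $\mL_j$.
\item User $u_i$ assigns a satisfaction level $\sigma_i(l)\in[0,1]$ to every
item $l$. A profile $\bl X=(X_1,\dots,X_N)$ thus gives $u_i$ the
\emph{satisfaction vector}
$\bl x^i(\bl X)=(\sigma_i(X_1),\dots,\sigma_i(X_N))$.
\item A \emph{mediator} $\mM$ shows each user at most one of the chosen items,
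possibly at random. The payoff $\pi_j(\bl X)$ is the expected number of users
who are shown the item of player $j$.
\end{itemize}

Fairness, denoted \fair, consists of four properties.
\begin{description}
\item[User-Independence.] A user's display probabilities are determined by his
satisfaction vector.\footnote{This is the meaning of the axiom in the proofs of
Theorems~1 and~4 of \cite{BT18}; both proofs say so explicitly.} We write
$\mM_j(\bl x)$ for the probability given to player $j$ at $\bl x\in[0,1]^N$, so
that $\pi_j(\bl X)=\sum_i\mM_j(\bl x^i(\bl X))$.
\item[Null Player.] $x_j=0$ implies $\mM_j(\bl x)=0$.
\item[Symmetry.] $x_j=x_m$ implies $\mM_j(\bl x)=\mM_m(\bl x)$.
\item[Leader Monotonicity.] $x_j=\max\bl x>x_m$ implies
$\mM_j(\bl x)>\mM_m(\bl x)$.
\end{description}
The other two requirements are denoted \stab{} and \eff.
\begin{description}
\item[Stability.] Every recommendation game with mediator $\mM$ has a pure Nash
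equilibrium (PNE), that is, a profile at which no player gains by changing only
her own item.
\item[Efficiency.] $\sum_{j}\mM_j(\bl x)=\max\bl x$ for every $\bl x$.
\end{description}
The number of players $N$ is arbitrary, and stays fixed throughout.

\begin{example}
\label{ex:top}
Let $\mM$ divide the probability $\max\bl x$ equally among the players who
attain the maximum. This mediator, taken from \cite{BT18}, satisfies \fair{}
and \eff. Let $\mL_1=\{l_1,l_1'\}$ and $\mL_2=\{l_2,l_2'\}$. The satisfaction
levels on the left give the payoffs on the right.
\[
\begin{array}{c|cc}
 & u_1 & u_2\\ \hline
l_1 & 0.5 & 0\\
l_1' & 0 & 0.5\\
l_2 & 1 & 0.5\\
l_2' & 0.5 & 1
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 & l_2 & l_2'\\ \hline
l_1 & (0,\ 1.5) & (0.25,\ 1.25)\\
l_1' & (0.25,\ 1.25) & (0,\ 1.5)
\end{array}
\]
Player 2 wants to be on the diagonal and player 1 wants to be off it, so there
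is no PNE.
\end{example}

\section{Our approach: the Shapley mediator, level by level}
\label{sec:shapley}

\begin{definition}[Shapley mediator \cite{BT18}]
For $\bl x\in[0,1]^N$, let $v(C)=\max_{m\in C}x_m$ for nonempty
$C\subseteq[N]$, and let $v(\emptyset)=0$. The probability $\sm_j(\bl x)$ is
the Shapley value \cite{Sha53} of player $j$ in $v$. That is, it is the
expectation of $v(P\cup\{j\})-v(P)$, where $P$ is the set of predecessors of
$j$ in a uniformly random ordering of $[N]$.
\end{definition}

Say that player $m$ \emph{reaches} the level $t$ if $x_m\ge t$, and let
$k_{\bl x}(t)$ be the number of players who do. The Shapley mediator shares
each level equally among the players who reach it.

\begin{proposition}
\label{prop:formula}
For every $\bl x$ and $j$,
\begin{equation}
\label{eq:formula}
\sm_j(\bl x)=\int_0^{x_j}\frac{dt}{k_{\bl x}(t)}.
\end{equation}
\end{proposition}

This is the formula of \cite{LO73} and \cite[Theorem~3]{BT18}, written as an
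integral. It also describes the linear-time implementation of \cite{BT18}: draw
$t$ uniformly from $(0,1)$, and display the item of a uniformly chosen player
who reaches $t$, if there is one.

\subsection{Properties of the Shapley mediator}

The formula yields the easy half of the characterization.

\begin{proposition}
\label{prop:axioms}
The mediator $\sm$ has the properties \fair, \stab{} and \eff.
\end{proposition}

Both propositions are known, and Appendix~\ref{app} proves each in a few lines.
For the other half we need one identity. In it, and in the next section, we
display only the two coordinates of a vector that vary. The other $N-2$
coordinates are arbitrary and fixed.

\begin{observation}
\label{obs:swap}
For $0<a<b\le1$ and every player $j$,
\[
\sm_j(a,b)+\sm_j(0,a)=\sm_j(a,a)+\sm_j(0,b).
\]
\end{observation}

\begin{proof}
By \eqref{eq:formula}, the share of player $j$ in a level $t>0$ depends only on
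the set of players who reach $t$. For $t\le a$, this set is the same at $(a,b)$
as at $(a,a)$, and the same at $(0,a)$ as at $(0,b)$. For $t>a$, it is the same
at $(a,b)$ as at $(0,b)$, and the same at $(0,a)$ as at $(a,a)$. So the two
sides agree level by level.
\end{proof}

\section{Uniqueness of the Shapley mediator}
\label{sec:unique}

We now show that a game like that of Example~\ref{ex:top} defeats every fair
and efficient mediator other than $\sm$.

\begin{theorem}[{\cite[Theorem~4]{BT18}}]
\label{thm:main}
A mediator satisfies \fair, \stab{} and \eff{} if and only if it is the Shapley
mediator.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:axioms}. For the other, let $\mM\ne\sm$
satisfy \fair{} and \eff, and put $D=\mM-\sm$. We construct a game with no PNE.

Choose a finite set $T\subseteq[0,1]$, containing $0$, such that $D$ is not
identically zero on $T^N$. Among the vectors $\bl x\in T^N$ with
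$D(\bl x)\ne\bl 0$, take one with the smallest sum of entries. By \eff{} we
have $\sum_jD_j(\bl x)=0$, so two players, call them 1 and 2, satisfy
\[
D_1(\bl x)\,D_2(\bl x)<0.
\]
Their levels are positive by Null Player, and distinct by Symmetry. Name them
so that $x_1=a$ and $x_2=b$ with $0<a<b$, and keep the other coordinates of
$\bl x$ fixed. By minimality, $D$ vanishes at $(0,a)$, $(a,a)$ and $(0,b)$.

Let $\mL_1=\{l_1,l_1'\}$, $\mL_2=\{l_2,l_2'\}$ and $\mL_m=\{l_m\}$ for $m\ge3$,
and take two users with the satisfaction levels
\[
\begin{array}{c|cc}
 & u_1 & u_2\\ \hline
l_1 & a & 0\\
l_1' & 0 & a\\
l_2 & b & a\\
l_2' & a & b\\
l_m & x_m & x_m
\end{array}
\]
Say that players 1 and 2 \emph{match} if they play $(l_1,l_2)$ or
$(l_1',l_2')$. When they match, the two satisfaction vectors are $(a,b)$ and
$(0,a)$, in some order. Otherwise they are $(a,a)$ and $(0,b)$. Hence the
payoff of player $j$ at a match, minus her payoff at a mismatch, is
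\[
\mM_j(a,b)+\mM_j(0,a)-\mM_j(a,a)-\mM_j(0,b)=D_j(\bl x).
\]
To see the equality, substitute $\mM=\sm+D$: the $\sm$ terms cancel by
Observation~\ref{obs:swap}, and the last three $D$ terms are zero.

So one of players 1 and 2 strictly prefers a match, and the other strictly
prefers a mismatch. Either player can turn one outcome into the other by
switching her item. The game therefore has no PNE.
\end{proof}

\section{Implications of the proof}

\subsection{Two users and coarse ratings}

The game above has two users, and all its satisfaction levels are $0$ or
entries of $\bl x$. Leader Monotonicity played no role. The proof thus
establishes the following stronger statement, which applies, for instance, to a
system that records only star ratings.

\begin{corollary}
\label{cor:two}
Let $0\in A\subseteq[0,1]$, and let $\mM$ be a user-independent mediator that
satisfies Null Player, Symmetry and \eff{} on $A^N$. Suppose that a PNE exists
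in every game with two users, satisfaction levels in $A$, and at most two items
per player. Then $\mM=\sm$ on $A^N$.
\end{corollary}

One user would not suffice. For the mediator of Example~\ref{ex:top},
$\mM_j(\bl x)$ is nondecreasing in $x_j$. In a one-user game it is therefore a
PNE for every player to pick her most satisfying item.

\subsection{Impossibility of complete mediators}

A mediator is \textbf{Complete} if $\sum_j\mM_j(\bl x)=1$ for every
$\bl x\ne\bl 0$. As in \cite{BT18}, its behavior at $\bl x=\bl 0$ is left
unrestricted. The same game rules out such mediators; the details are in
Appendix~\ref{app}.

\begin{theorem}[{\cite[Theorem~1]{BT18}}]
\label{thm:imp}
For every $N\ge2$, the properties \fair, \stab{} and \textbf{Complete} are
incompatible.
\end{theorem}

\section{Discussion}

The proof shows that, among fair and efficient mediators, every unstable one
already fails in a game of matching pennies over two users. The stakes of that
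game are exactly the amounts by which two providers are overpaid and underpaid,
relative to their Shapley values, at a smallest vector of disagreement. The
cancellation in Observation~\ref{obs:swap} comes from the fact that a coalition
is worth the maximum of its members' levels. We make no claim to simplify the
characterizations of \cite{CRV10,GMW14}, which allow asymmetric rules and, in
\cite{GMW14}, general welfare functions.

\appendix

\section{Omitted proofs}
\label{app}

\subsection{Proof of Proposition~\ref{prop:formula}}

\begin{proof}
The contribution $v(P\cup\{j\})-v(P)$ is the length of the set of levels
$t\in(0,x_j]$ that no member of $P$ reaches. A given $t\in(0,x_j]$ lies in this
set exactly when $j$ comes first among the $k_{\bl x}(t)$ players who reach
$t$. This has probability $1/k_{\bl x}(t)$, and integrating over $t$ gives
\eqref{eq:formula}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:axioms}}

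\begin{proof}
User-Independence holds by definition. For fixed $\bl x$, the integrand in
\eqref{eq:formula} is positive and does not depend on $j$, which gives Null
Player, Symmetry and Leader Monotonicity. The shares of each level
$t\in(0,\max\bl x]$ add up to $1$, which gives \eff.

For \stab, let $H(k)=1+\frac12+\dots+\frac1k$, with $H(0)=0$, and put
$\phi(\bl x)=\int_0^1H(k_{\bl x}(t))\,dt$. Replacing $x_j$ by $0$ lowers
$k_{\bl x}(t)$ by one on $(0,x_j]$ and leaves it unchanged on $(x_j,1]$. By
\eqref{eq:formula}, it therefore lowers $\phi$ by exactly $\sm_j(\bl x)$.
Summing over the users, $\pi_j(\bl X)$ differs from
$\Phi(\bl X)=\sum_i\phi(\bl x^i(\bl X))$ by a term that does not depend on
$X_j$. Hence any maximizer of $\Phi$ over the finitely many profiles is a PNE.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:imp}}

\begin{proof}
Suppose that $\mM$ has all three properties. For $\bl x\ne\bl 0$, let $\rand$
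choose uniformly among the players with $x_j>0$. It satisfies Null Player,
Symmetry and \textbf{Complete}. It also satisfies the identity of
Observation~\ref{obs:swap}, because $\rand(a,b)=\rand(a,a)$ and
$\rand(0,a)=\rand(0,b)$.

Run the proof of Theorem~\ref{thm:main} on the nonzero vectors, with
$D=\mM-\rand$. The equation $\sum_jD_j(\bl x)=0$ now follows from
\textbf{Complete}. The zero vector never occurs in the game, since player 2
always has level at least $a$. So \stab{} forces $\mM=\rand$ at every nonzero
vector. But $\rand$ violates Leader Monotonicity at $(\frac12,1,0,\dots,0)$.
\end{proof}

\end{document}
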